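\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}

\title[Garti's unbalanced polarized relation]{Garti's unbalanced polarized relation by collapsing the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garti used Prikry forcing to prove the consistency of
$\binom{\mu^+}{\mu}\nrightarrow\binom{\mu^+\ \omega_1}{\mu\quad\mu}$
for a strong limit singular cardinal $\mu$ of countable cofinality with $2^\mu=\mu^+$.
We give a one-page proof whose ingredients are the pigeonhole principle and the collapse of $2^{\aleph_0}$ to $\omega$ by finite conditions.
It uses no large cardinals and applies unchanged to $\mu=\aleph_\omega$.
The same collapse answers a question of Garti about the global form of the relation.
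\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\lambda\times\mu$ rectangle of colour $i$} for a colouring $c$ is a set $A\times B$, with $|A|=\lambda$ and $|B|=\mu$, on which $c$ is constantly $i$.
For infinite cardinals $\lambda,\mu,\nu$, the relation
\[
\binom{\mu^+}{\nu}\nrightarrow\binom{\mu^+\ \ \lambda}{\mu\quad\ \mu}
\]
says that some $c\colon\mu^+\times\nu\to2$ has no $\mu^+\times\mu$ rectangle of colour $0$ and no $\lambda\times\mu$ rectangle of colour $1$.
We write $N(\mu,\lambda)$ for the case $\nu=\mu$.

\subsection*{Previous results}
Let $\mu>\cf(\mu)=\omega$.
Under GCH, Erd\H{o}s, Hajnal and Rado \cite{EHR} proved that $N(\mu,\omega_2)$ holds and $N(\mu,\omega)$ fails.
Their Problem~10 asks about $N(\aleph_\omega,\omega_1)$.
Jones \cite{Jones} extended their positive relation from $\omega$ to all countable order types.
Garti, Magidor and Shelah \cite{GMS} derived $N(\mu,\omega_2)$ from $2^\mu=\mu^+$ alone.
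The main theorem of Garti \cite{Garti} is the following.

\begin{quote}
\emph{It is consistent that $\mu$ is a strong limit singular cardinal of countable cofinality, $2^\mu=\mu^+$, and $N(\mu,\omega_1)$ holds.}
\end{quote}

His proof singularizes a measurable cardinal by Prikry forcing and runs the Erd\H{o}s--Hajnal--Rado construction in the extension.
For $\mu=\aleph_\omega$ he appeals to Magidor's forcing with interleaved collapses, and there he also obtains the relation with $\nu=\mu^+$.
He notes that $\mu$ can be a limit of measurable cardinals.
He also remarks that Namba forcing over $L$ avoids large cardinals, for singular $\mu$ of cofinality $\omega_2$ in $L$.
I know of no other proof in the literature.

\subsection*{What is new}
We prove Garti's theorem in the following stronger form.

\begin{theorem}\label{main}
Let $\mu$ be any strong limit cardinal with $\mu>\cf(\mu)=\omega$ and $2^\mu=\mu^+$.
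After forcing with $\Col(\omega,2^{\aleph_0})$, the cardinal $\mu$ keeps these properties, and
\[
\binom{\mu^+}{\mu}\nrightarrow\binom{\mu^+\ \omega_1}{\mu\quad\mu}
\qquad\text{and}\qquad
\binom{\mu^+}{\mu^+}\nrightarrow\binom{\mu^+\ \omega_1}{\mu\quad\mu}.
\]
If $\mu=\aleph_\omega$ in the ground model, then $\mu=\aleph_\omega$ in the extension.
\end{theorem}

Applied to $\aleph_\omega$ in a model of GCH, this gives Garti's theorem and his corollary for $\aleph_\omega$ at once, relative to the consistency of ZFC alone.

We build a colouring in the ground model with $(2^{\aleph_0})^+$ in place of $\omega_1$, and check that it survives the collapse that turns $(2^{\aleph_0})^+$ into $\omega_1$.
This simplifies the earlier proof in three ways.

\begin{enumerate}
\item The cofinality of $\mu$ is never changed, so Prikry, Magidor and Namba forcing are not needed.
We use only that the forcing has size $2^{\aleph_0}$ and makes that cardinal countable.

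\item The colouring is an old one.
This approach is considered in \cite{Garti} and set aside for strong limit $\mu$, because a new set of size $\mu$ need not contain an old set of size $\mu$.
The obstacle disappears if one \emph{enlarges} that side of the rectangle to an old set (Lemma~\ref{small}).

\item The colouring is verified by pigeonhole.
The statement of Lemma~\ref{colouring} and the diagonal choice of points behind it go back to \cite{EHR}; see also \cite{GMS}.
Those proofs use the Erd\H{o}s--Rado theorem or a theorem on monochromatic paths, and the verifications in \cite{GMS,Garti} rest on an infinite descent.
Choosing the points in $\omega$ blocks makes all three unnecessary.
\end{enumerate}

The proof quotes nothing beyond the textbook fact that a forcing of infinite size $\theta$ preserves all cardinals and cofinalities above $\theta$, and the value of $2^\kappa$ for all $\kappa\ge\theta$ (see \cite{Jech}).

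\section{The proof}

\begin{lemma}\label{colouring}
Suppose that $\cf(\mu)=\omega$, $2^\mu=\mu^+$ and $\theta=2^{\aleph_0}<\mu$.
Then some $c\colon\mu^+\times\mu^+\to2$ has no $\mu^+\times\mu$ rectangle of colour $0$ and no $\theta^+\times\mu$ rectangle of colour $1$.
\end{lemma}

\begin{proof}
Since $(\mu^+)^\mu=2^\mu=\mu^+$, we can list the subsets of $\mu^+$ of size $\mu$ as $\langle B_\beta:\beta<\mu^+\rangle$.
Fix infinite cardinals $\mu_0<\mu_1<\cdots$ with supremum $\mu$.
Write each $\alpha<\mu^+$ as an increasing union $\bigcup_{n<\omega}I^n_\alpha$ with $|I^n_\alpha|\le\mu_n$.

For each $n$, define sets $X^n_\alpha$ of size at most $\mu_n$ by recursion on $\alpha<\mu^+$.
The set $Y=\bigcup\{X^n_\beta:\beta\in I^n_\alpha\}$ has size at most $\mu_n$, so we may form $X^n_\alpha$ by picking one point from $B_\beta\setminus Y$ for each $\beta\in I^n_\alpha$.
Thus, whenever $\beta<\alpha$,
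\begin{equation}\tag{$*$}
X^n_\alpha\cap B_\beta\ne\varnothing
\quad\text{and}\quad
X^n_\alpha\cap X^n_\beta=\varnothing
\quad\text{for all sufficiently large }n.
\end{equation}
Put $c(\alpha,\gamma)=1$ if and only if $\gamma\in\bigcup_n X^n_\alpha$.

\emph{Colour $0$.}
Let $|A|=\mu^+$ and $|B|=\mu$, say $B=B_\beta$.
Take $\alpha\in A$ above $\beta$.
By $(*)$, $c(\alpha,\gamma)=1$ for some $\gamma\in B$.

\emph{Colour $1$.}
Suppose that $c$ is $1$ on $A\times B$, where $|A|=\theta^+$ and $|B|=\mu$.
For each $k<\omega$ we have $\theta^+\cdot\mu_k<\mu$, so we can pick
\[
\gamma_k\in B\setminus\bigcup\{X^n_\alpha:\alpha\in A,\ n\le k\}.
\]
For $\alpha\in A$, let $g_\alpha(k)$ be the least $n$ with $\gamma_k\in X^n_\alpha$.
Then $g_\alpha(k)>k$.
There are only $\theta$ functions from $\omega$ to $\omega$, so $g_\beta=g_\alpha$ for some $\beta<\alpha$ in $A$.
Hence $X^n_\alpha$ meets $X^n_\beta$ for every $n$ in the unbounded set $\{g_\alpha(k):k<\omega\}$.
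This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{small}
In $V$, let $c$ be a colouring of a product of two ordinals, let $P$ be an infinite forcing, and let $\lambda,\mu>|P|$ be cardinals with $\lambda$ regular.
If $c$ has a $\lambda\times\mu$ rectangle of colour $i$ in a $P$-generic extension $V[G]$, then it has one in $V$.
\end{lemma}

\begin{proof}
Let $A\times B$ be such a rectangle in $V[G]$, and let $\dot A$ be a name for $A$.
Then $A$ is the union, over $p\in G$, of the ground model sets
$A_p=\{\alpha:p\Vdash\check\alpha\in\dot A\}$.
Since $\lambda$ remains regular and $|G|<\lambda$, there is $p\in G$ with $|A_p|=\lambda$.
The set
\[
B^*=\{\gamma: c(\alpha,\gamma)=i\text{ for all }\alpha\in A_p\}
\]
belongs to $V$ and contains $B$, so $|B^*|\ge\mu$.
These lower bounds on size also hold in $V$, and $c$ is constantly $i$ on $A_p\times B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
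In $V$, let $\theta=2^{\aleph_0}<\mu$ and take $c$ from Lemma~\ref{colouring}.
The forcing $\Col(\omega,\theta)$ consists of the finite sequences of ordinals below $\theta$.
It has size $\theta$ and makes $\theta$ countable.
So in the extension, $(\theta^+)^V$ is $\omega_1$, the successor of $\mu$ is unchanged, and $\mu$ is still a strong limit singular cardinal of cofinality $\omega$ with $2^\mu=\mu^+$.
If $\mu=\aleph_\omega^V$, only finitely many cardinals are collapsed, so $\mu$ is still $\aleph_\omega$.

Apply Lemma~\ref{small} with $\lambda=\mu^+$ and with $\lambda=(\theta^+)^V$.
In the extension, $c$ has no $\mu^+\times\mu$ rectangle of colour $0$ and no $\omega_1\times\mu$ rectangle of colour $1$.
The same is then true of its restriction to $\mu^+\times\mu$.
\end{proof}

\section{Two consequences}

The proof of Garti's theorem is complete.
We now recover his variant for limits of measurable cardinals, and answer the last question of his paper.

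\begin{corollary}
If it is consistent that there are infinitely many measurable cardinals, then it is consistent that $\mu$ is an $\omega$-limit of measurable cardinals, $2^\mu=\mu^+$, and $N(\mu,\omega_1)$ holds.
\end{corollary}

\begin{proof}
Let $\mu$ be the supremum of a strictly increasing $\omega$-sequence of measurable cardinals, so $\mu$ is a strong limit.
Force $2^\mu=\mu^+$ with $\Col(\mu^+,2^\mu)$.
This adds no $\mu$-sequences of ground model sets, so those cardinals stay measurable.
Now apply Theorem~\ref{main}.
They stay measurable again, by the L\'evy--Solovay theorem \cite{LS} that a forcing of size less than a measurable cardinal preserves its measurability.
\end{proof}

Garti asks whether one can force, without large cardinals, that GCH holds and that $N(\mu,\omega_1)$ holds whenever $\mu>\cf(\mu)=\omega$.
The answer is yes.
For this corollary only, we quote a theorem of \cite{EHR}, also stated in the introduction of \cite{GMS}: under GCH, $N(\mu,\omega)$ holds for every cardinal $\mu$ of uncountable cofinality.

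\begin{corollary}
Assume GCH and force with $\Col(\omega,\omega_1)$.
In the extension, GCH holds, and $N(\mu,\omega_1)$ holds for every cardinal $\mu>\cf(\mu)=\omega$.
\end{corollary}

\begin{proof}
GCH persists because $\omega_1^V$ is the only cardinal collapsed and $2^\kappa$ is unchanged for $\kappa\ge\omega_1^V$.
Let $\mu$ be a singular cardinal of the extension.
Then $\mu$ is a cardinal above $\omega_2$ in $V$, and $N(\mu,\omega_2)$ holds in $V$.
This follows from Lemma~\ref{colouring} if $\cf^V(\mu)=\omega$, and from the quoted theorem otherwise.
By Lemma~\ref{small}, with $\lambda=\mu^+$ and $\lambda=\omega_2^V$, the same colouring witnesses $N(\mu,\omega_1)$ in the extension.
\end{proof}

\end{document}
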